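\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ang}{\operatorname{Angle}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{\large\bf Valence of Harmonic Mappings with a Prescribed Boundary Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the valence of the Poisson integrals
\[f=P[\gamma\circ\psi],\]
where $\gamma$ is a closed plane curve, not contained in a line, and $\psi$ ranges over all changes of parameter. If $\gamma$ is a convex curve traversed once, then $f$ is univalent by the Rad\'o--Kneser--Choquet theorem. We prove that for every other curve the valence is unbounded. In particular, harmonic mappings of the disk onto a convex domain that cover its boundary twice can have arbitrarily high valence. This was conjectured by Bshouty, Hengartner, Lyzzaik, and Weitsman in 2001. We also show that the valence is bounded in the mean: if $\gamma$ lies in a disk of radius $R$ and the argument of $d\gamma$ has total variation $V$, then $f$ covers an area of at most $(V-\pi)R^2$, counting multiplicity.
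\smallskip\newline
{\em AMS Classification (MSC2020):} primary 31A05, 30C55; secondary 30C15, 30E10, 53A04.
\end{abstract}

\section{Introduction}

Our subject is the number of solutions of $f(z)=w$, where $f$ is a harmonic mapping of the unit disk $\D$ of the form
\begin{equation}\label{eq:f}
f(z)=P[\gamma\circ\psi](z):=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{it}-z|^2}\,\gamma(\psi(t))\,dt .
\end{equation}
Here $\gamma$ is a fixed closed curve and $\psi$ is an arbitrary change of parameter. We ask what the shape of $\gamma$ alone implies about the valence of $f$.

The first answer was given for convex curves. T.~Rad\'o \cite{Rad26} asked whether $f$ is univalent when $\gamma$ runs once around a convex domain. H.~Kneser \cite{Kne26} and later G.~Choquet \cite{Cho45} proved that it is. Choquet also showed that convexity is needed: for a Jordan domain that is not convex, some homeomorphism of the unit circle $\T$ onto the boundary has a non-univalent harmonic extension (see \cite[Ch.~3]{Dur04}). The smooth boundary data that do give a diffeomorphism were characterized by G.~Alessandrini and V.~Nesi \cite{AN09}. These results decide when the valence is one. They do not say how large it can be otherwise.

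The next case to consider is a convex curve traversed twice. An analytic function with such boundary values takes each interior value exactly twice, but a harmonic mapping can fold. D.~Bshouty, W.~Hengartner, A.~Lyzzaik, and A.~Weitsman \cite{BHLW01} constructed two harmonic mappings onto bounded convex domains which extend to 2-valent local homeomorphisms of the boundaries and have valences 6 and 8. They conjectured that the valence of such mappings can be arbitrarily large. To our knowledge the conjecture has remained open, and their examples are the best ones known. Two standard tools in this area reappear below. One is the Poisson integral of a step function, studied by T.~Sheil-Small \cite{SS89}. The other is the description of folds by means of the dilatation, for which we refer to A.~Lyzzaik \cite{Lyz92}. A parallel line of work estimates the valence of harmonic polynomials in terms of their degrees, see \cite{Wil98,KS03,Lun22}.

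Our area estimate (Theorem~\ref{thm:area}) uses an idea from rational approximation. L.~Baratchart, R.~K\"ustner, and V.~Totik \cite{BKT05}, and then L.~Baratchart and M.~Yattselev \cite{BY08}, studied complex measures whose argument has bounded variation. They observed that orthogonality relations force an argument to vary, and they compared this forced variation with the variation of the measure and with the angles in which its support is seen. In \cite{BY08} this bounds the number of stray poles of multipoint Pad\'e approximants. We apply the same comparison to the complex measure $d\gamma$, whose argument has total variation $2\pi$ exactly when $\gamma$ is convex. A bound on the variation limits the number of orthogonality relations, and thereby the folding of $f$. In our construction of mappings of high valence, one spare sign change lets us impose one orthogonality relation, and an angle count shows that this single relation can produce infinitely many preimages.

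The outcome is a dichotomy that holds for all continuous closed curves. The valence is either always one or unbounded. This proves the conjecture of \cite{BHLW01}, for every bounded convex domain, and strengthens Choquet's converse. Bounded variation of the argument does control the valence after integration over the values.

\section{Harmonic Extension}

By a {\it closed curve} we mean a continuous $2\pi$-periodic function $\gamma:\R\to\C$ whose image is not contained in a line. We call $\gamma$ {\it convex} if, over one period, it runs once and monotonically around the boundary of a convex domain. Pauses and both orientations are allowed.

A {\it change of parameter} is an increasing homeomorphism $\psi$ of $\R$ such that
\begin{equation}\label{eq:deg}
\psi(t+2\pi)=\psi(t)+2\pi .
\end{equation}
It is {\it analytic} if $\psi$ is real analytic and $\psi'>0$. We write $\Hc(\gamma)$ for the set of mappings (\ref{eq:f}) obtained from all changes of parameter, and put
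\[n(f,w):=\#\{z\in\D:\ f(z)=w\}.\]
The {\it valence} of $f$ is $\sup_w n(f,w)$. We consider three questions.
\begin{itemize}
\item[(a)] {\it For which curves is the valence bounded on $\Hc(\gamma)$?}
\item[(b)] {\it Which values can be taken many times?}
\item[(c)] {\it How large can the set of such values be?}
\end{itemize}
The standard facts that we use are collected in the appendix. Question (a) has the following complete answer, whose first assertion is the classical theorem.

\begin{thm}\label{thm:dich}
Let $\gamma$ be a closed curve. If $\gamma$ is convex, then every $f\in\Hc(\gamma)$ is univalent. If $\gamma$ is not convex, then for every $k\in\N$ there is an analytic change of parameter $\psi$ such that $P[\gamma\circ\psi]$ takes every value in some open disk at least $k$ times.
\end{thm}

By Sard's theorem almost all values in that disk are regular, so the preimages are not produced by a degeneracy. For Jordan curves we get the following.

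\begin{cor}
If a bounded Jordan domain is not convex, then the harmonic extensions of the homeomorphisms of $\T$ onto its boundary have unbounded valence.
\end{cor}

Let now $\Omega$ be a bounded convex domain. An {\it $N$-fold covering} of $\partial\Omega$ is a sense-preserving local homeomorphism $\T\to\partial\Omega$ of degree $N$. Its harmonic extension maps $\D$ onto $\Omega$, by the maximum principle and a degree argument. The next result addresses question (b). The case $N=2$ contains the conjecture of \cite{BHLW01}.

\begin{thm}\label{thm:cover}
Let $\Omega$ be a bounded convex domain, let $N\geq2$, and let $w_0\in\Omega$ be any point that is not a center of symmetry of $\Omega$. For every $k\in\N$ there is an $N$-fold covering of $\partial\Omega$ whose harmonic extension takes every value in a neighborhood of $w_0$ at least $k$ times.
\end{thm}

Our construction does not apply at a center of symmetry, and we leave open what happens at that one point.

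We turn to question (c). Let $V(\gamma)$ be the total variation of the argument of $d\gamma$, that is, the total curvature of $\gamma$. Denting one side of a square gives non-convex curves with $V(\gamma)$ arbitrarily close to $2\pi$. By Theorem~\ref{thm:dich}, therefore, no condition $V(\gamma)\leq V$ with $V>2\pi$ bounds the valence. Such a condition does bound its integral with respect to area measure $dA$.

\begin{thm}\label{thm:area}
Let $\gamma$ be a closed curve contained in a closed disk of radius $R$, with $V(\gamma)<\infty$. Then every $f\in\Hc(\gamma)$ satisfies
\begin{equation}\label{eq:area}
\int_\C n(f,w)\,dA(w)\leq\big(V(\gamma)-\pi\big)R^2 .
\end{equation}
\end{thm}

Equality holds for a circle traversed once. We do not claim that the constant is optimal for other values of $V(\gamma)$. The isoperimetric inequality for harmonic surfaces \cite[Ch.~III]{Cou50} bounds the same integral by a multiple of the squared length of $\gamma$, which for $N$-fold coverings is of order $N^2$. Theorem~\ref{thm:area} gives the correct order $N$.

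\begin{cor}\label{cor:mean}
Let $f$ be the harmonic extension of an $N$-fold covering of the boundary of a bounded convex domain $\Omega$. Then the mean value of $n(f,\cdot)$ over $\Omega$ is at most $4(2N-1)$. If $\Omega$ is a disk or an ellipse, it is at most $2N-1$.
\end{cor}

Theorems~\ref{thm:dich} and~\ref{thm:cover} rest on one construction. Let $a<b<a+2\pi$ and $\gamma(a)\neq\gamma(b)$, and let $L$ be the line through these two points. We say that the arc $\gamma|_{[a,b]}$ is {\it crossed} if
\begin{itemize}
\item[(1)] {\it it has points in both open half-planes bounded by $L$;}
\item[(2)] {\it $\gamma([a,a+\delta])\not\subset L$ for every $\delta>0$.}
\end{itemize}
We work in the upper half-plane and lay the arc along the positive axis, starting at the origin. Let $v$ be the component of the mapping transversal to $L$, so that $v=0$ on the negative axis. Condition (1) provides a sign change, which allows us to choose the parametrization so that
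\begin{equation}\label{eq:orth}
\int_0^\infty v(x)\,\frac{dx}{x^2}=0 .
\end{equation}
As in Hermite's formula for the error of a Pad\'e approximant, this orthogonality relation pulls a factor out of the Cauchy integral:
\begin{equation}\label{eq:hermite}
\pi v(z)=\im\big(z^2M(z)\big),\qquad M(z):=\int_0^\infty\frac{v(x)}{x^2}\,\frac{dx}{x-z}.
\end{equation}
On the ray $\arg z=\alpha$ the factor $z^2$ contributes $2\alpha$ to the argument. By spreading the mass over widely separated scales, we make $\arg M$ swing back and forth between nearly $0$ and nearly $\pi-\alpha$. When $\alpha<\pi/2$, the sum crosses $\pi$ at every swing. Meanwhile the other component of the mapping stays nearly constant on the ray. This leads to the following statement.

\begin{thm}\label{thm:crossed}
Let $\gamma|_{[a,b]}$ be a crossed arc and $w_0=(1-\tau)\gamma(a)+\tau\gamma(b)$, where $0<\tau<1/2$. There is a nondecreasing function $\psi$ satisfying (\ref{eq:deg}) such that $P[\gamma\circ\psi]$ takes the value $w_0$ infinitely often. Moreover, for every $k\in\N$ there is an analytic change of parameter $\tilde\psi$ such that $P[\gamma\circ\tilde\psi]$ takes every value in a neighborhood of $w_0$ at least $k$ times.
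\end{thm}

\section{Proofs}

We begin with three lemmas. The first is geometric.

\begin{lem}\label{lem:crossed}
A closed curve that is not convex has a crossed arc.
\end{lem}

\noindent{\it Proof:} Suppose first that some arc $\gamma|_{[a,b]}$ with distinct endpoints satisfies (1). Let $a'$ be the largest $t$ such that $\gamma([a,t])\subset L$; then $a'<b$. If $\gamma(a')\neq\gamma(b)$, the arc over $[a',b]$ is crossed. If $\gamma(a')=\gamma(b)$, then $a'>a$ and the arc over $[a',a+2\pi]$ is crossed. It remains to show that $\gamma$ is convex when no arc with distinct endpoints satisfies (1).

Regard parameters as points of a circle. For three distinct parameters, listed in cyclic order, put
\[O(p,r,q):=\det\big(\gamma(r)-\gamma(p),\,\gamma(q)-\gamma(p)\big).\]
This is invariant under cyclic permutations. Consider two triples that have two parameters in common. We claim that their values of $O$ do not have opposite signs.

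If the two remaining parameters lie on the same arc between the common ones, the claim is our assumption. (When the common parameters have the same image, both values vanish.) Otherwise, let $p,r,q,r'$ be in cyclic order and suppose that $O(p,r,q)\,O(p,q,r')<0$. Each of the triples $(p,r,r')$ and $(r,q,r')$ is related to both $(p,r,q)$ and $(p,q,r')$ as in the first case. Hence $O(p,r,r')=O(r,q,r')=0$. Thus $\gamma(r')$ lies on the line through $\gamma(p),\gamma(r)$ and on the line through $\gamma(q),\gamma(r)$, so that $\gamma(r')=\gamma(r)$. The same conclusion holds if $r$ is replaced by any $\tilde r$ between $p$ and $q$ for which $O(p,\tilde r,q)$ has the same sign. By continuity we can choose $\tilde r$ with $O(p,\tilde r,q)=O(p,r,q)/2$. Then $\gamma(\tilde r)\neq\gamma(r)$, a contradiction. The claim follows.

By the exchange lemma for affine bases, any two triples with $O\neq0$ are connected through such triples by replacing one parameter at a time. So $O$ does not change sign, and after a reflection of the plane we may assume that $O\geq0$.

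Fix $t_1<t_2<t_3<t_4:=t_1+2\pi$ with $O(t_1,t_2,t_3)>0$, and let $o$ be the centroid of the triangle with vertices $\gamma(t_i)$. For $t_i\leq r<r'\leq t_{i+1}$, the affine function $z\mapsto\det(\gamma(r)-z,\gamma(r')-z)$ is nonnegative at the three vertices. It is therefore positive at $o$ unless $\gamma(r)=\gamma(r')$. It follows that $\gamma$ avoids $o$, that $\arg(\gamma-o)$ increases strictly except where $\gamma$ pauses, and that its total increase is $2\pi$. Hence $\gamma$ runs once and monotonically around a Jordan curve starlike with respect to $o$. Every inscribed polygon that includes the points $\gamma(t_i)$ among its vertices winds once around $o$ and never turns right, so it is convex. Passing to the limit, we see that $\gamma$ is convex. \hfill$\Box$
\medskip

The second lemma is a version of Rad\'o's count of critical points. We prove it in the manner of \cite{BKT05,BY08}: zeros give orthogonality relations with a varying weight, and these are tested against a multiplier that removes the sign changes.

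\begin{lem}\label{lem:signs}
Let $G\not\equiv0$ be a polynomial, and suppose that $\re(zG(z))$ changes sign $\nu$ times on $\T$. Then $G$ has at most $\nu/2-1$ zeros in $\D$.
\end{lem}

\noindent{\it Proof:} Let $\xi_1,\ldots,\xi_m$ be the zeros of $F(z):=zG(z)$ in $\D$, repeated according to multiplicity. Put $Q(z):=\prod(1-\bar\xi_jz)$ and $Q^*(z):=\prod(z-\xi_j)$. If $T$ is a real trigonometric polynomial of degree less than $m$, then on $\T$
\[\frac{FT}{|Q|^2}=\frac{F}{Q^*}\cdot\frac{z^mT}{Q}.\]
The right-hand side is analytic in $\overline\D$ and vanishes at the origin. Therefore
\[\int_0^{2\pi}T(t)\,\re F(e^{it})\,\frac{dt}{|Q(e^{it})|^2}=0 .\]
Suppose that $\nu<2m$, and let $t_1,\ldots,t_\nu$ be the points of sign change. The number $\nu$ is even, so $T(t)=\prod\sin((t-t_i)/2)$ is a trigonometric polynomial of degree $\nu/2<m$. With this choice the integrand has constant sign. It does not vanish identically, since $F(0)=0$ and $F\not\equiv0$. This contradiction shows that $m\leq\nu/2$. \hfill$\Box$

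\begin{lem}\label{lem:approx}
Let $\gamma$ be a closed curve.
\begin{itemize}
\item[(a)] If $\psi$ is nondecreasing and satisfies (\ref{eq:deg}), there are analytic changes of parameter $\psi_n$ such that $P[\gamma\circ\psi_n]\to P[\gamma\circ\psi]$ locally uniformly in $\D$.
\item[(b)] If $V(\gamma)<\infty$ and $\delta>0$, there is a trigonometric polynomial $\varphi$ such that $|\varphi-\gamma|<\delta$, $\varphi'$ has no real zeros, and $V(\varphi)<V(\gamma)+\delta$.
\end{itemize}
\end{lem}

\noindent{\it Proof:} (a) Let $\psi_n(t)-t$ be the convolution of the periodic function $\psi(t)-t$ with the Poisson kernel of radius $1-1/n$. Then $\psi_n$ is real analytic, and $\psi_n'>0$ because it is a Poisson integral of the positive measure $d\psi$. Also $\psi_n\to\psi$ at each point of continuity of $\psi$. The assertion follows by bounded convergence.

(b) Approximate $\gamma$ uniformly by an inscribed polygon, whose total curvature is at most $V(\gamma)$. Discard repeated consecutive vertices, move the vertices slightly so that no exterior angle equals $\pi$, and round the corners by small smooth convex arcs. This changes the total curvature arbitrarily little. The resulting curve has a smooth parametrization with nonvanishing derivative that is uniformly close to $\gamma$. Its Fej\'er means converge to it in $C^2$, and so their total curvatures converge as well. \hfill$\Box$
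\medskip

\noindent{\it Proof of Theorem \ref{thm:crossed}:} Poisson integrals commute with real affine maps of the target. We may thus use affine coordinates $(u,v)$ in which $\gamma(a)=(0,0)$, $\gamma(b)=(1,0)$, and $w_0=(\tau,0)$. By (2), after changing the sign of $v$ if necessary, $v\circ\gamma$ is positive at parameters arbitrarily close to $a$ on the right. By (1) there is $c\in(a,b)$ with $v(\gamma(c))=-\sigma<0$. Put $U:=\max|u\circ\gamma|$. We transplant the problem from $\D$ to the upper half-plane by a M\"obius map sending $1$ to $0$.

We first describe the model that will appear at each scale. Fix angles
\[0<\alpha_1<\pi\tau<\alpha_2<\pi/2\]
and set $\kappa:=\sin\alpha_1$. In the sector $\alpha_1\leq\arg z\leq\alpha_2$ we have
\begin{equation}\label{eq:dist}
|x-z|\geq\kappa\max(x,|z|),\qquad x>0 .
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:id}
\frac1{x-z}=\frac1x+\frac z{x^2}+\frac{z^2}{x^2(x-z)} .
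\end{equation}
Define
\[M_*(\zeta):=\int_1^\infty\frac{dy}{y^2(y-\zeta)},\qquad v_*(\zeta):=\im\big(\zeta^2M_*(\zeta)\big).\]
By (\ref{eq:id}),
\[v_*(\zeta)=\ang(\zeta,[1,\infty))-\im\zeta ,\]
where $\ang(\zeta,[1,\infty))=-\arg(1-\zeta)\in(0,\pi)$ is the angle in which the half-line is seen from $\zeta$. Hence $v_*(\zeta)<0$ if $\im\zeta>\pi$. Near the origin, $v_*(\zeta)=\frac12|\zeta|^2\sin(2\arg\zeta)+O(|\zeta|^3)$, and this is positive in our sector because $\alpha_2<\pi/2$. We can therefore fix $\Lambda>1$ such that, on the boundary of the polar rectangle
\[\mathcal R:=\{\zeta:\ \Lambda^{-1}\leq|\zeta|\leq\Lambda,\ \ \alpha_1\leq\arg\zeta\leq\alpha_2\},\]
the function $v_*$ is positive on the inner arc and negative on the outer arc.

Next we construct the boundary function. Let $0<\epsilon<\min(1/4,\Lambda^{-2},\sigma^2/4)$; it will be made smaller below. Put $x_0:=1$. Choose parameters $c>a_1>a_2>\cdots$ tending to $a$ so fast that
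\[v_j:=v(\gamma(a_j))>0,\qquad |u(\gamma(a_j))|\leq\epsilon,\qquad x_j:=v_j^{2/3}\leq\epsilon x_{j-1}.\]
Set
\[m_j:=v_j\int_{x_j}^{x_{j-1}}\frac{dx}{x^2}\leq x_j^{1/2},\qquad m:=\sum_{j\geq1}m_j\leq2\sqrt\epsilon<\sigma ,\]
and define $X>1$ by $\sigma(1-1/X)=m$. Consider the step function on $\R$ equal to
\[
\begin{array}{ll}
\gamma(a_j) & \text{on } (x_j,x_{j-1}),\quad j\geq1,\\
\gamma(c) & \text{on } (1,X),\\
\gamma(b) & \text{on } (X,\infty)\cup(-\infty,0).
\end{array}
\]
As $x$ runs from $0^+$ through $\infty$ to $0^-$, the parameter increases from $a$ to $b<a+2\pi$. On the circle, therefore, this function has the form $\gamma\circ\psi$ with $\psi$ nondecreasing and satisfying (\ref{eq:deg}). We write $(u(x),v(x))$ for the step function and $f(z)=(u(z),v(z))$ for its Poisson integral.

The choice of $X$ is exactly the orthogonality relation (\ref{eq:orth}), and that integral converges absolutely. Since
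\[\pi v(z)=\im\int_0^X\frac{v(x)\,dx}{x-z},\]
formula (\ref{eq:hermite}) follows from (\ref{eq:id}). Indeed, the first term of (\ref{eq:id}) gives a real integral and the second gives zero.

Write $M=M_0+\sum_{i\geq1}M_i$, where $M_0$ is the integral over $(1,X)$ and $M_i$ is the integral over $(x_i,x_{i-1})$. Fix $j\geq1$ and let $z=x_j\zeta$ with $\zeta\in\mathcal R$. Since $v_j=x_j^{3/2}$, the substitution $x=x_jy$ and (\ref{eq:dist}) give
\[\big|x_j^{1/2}M_j(z)-M_*(\zeta)\big|=\Big|\int_{x_{j-1}/x_j}^\infty\frac{dy}{y^2(y-\zeta)}\Big|\leq\frac{\epsilon^2}{2\kappa}.\]
For the other terms, (\ref{eq:dist}) and the bound $m_i\leq x_i^{1/2}$ give
\[
\begin{array}{ll}
x_j^{1/2}|M_i(z)|\leq\kappa^{-1}(x_j/x_i)^{1/2}\leq\kappa^{-1}\epsilon^{(j-i)/2}, & 1\leq i<j,\\[1mm]
x_j^{1/2}|M_i(z)|\leq\kappa^{-1}\Lambda(x_i/x_j)^{1/2}\leq\kappa^{-1}\Lambda\,\epsilon^{(i-j)/2}, & i>j,\\[1mm]
x_j^{1/2}|M_0(z)|\leq\kappa^{-1}m\leq2\kappa^{-1}\sqrt\epsilon . &
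\end{array}
\]
Adding these estimates and using (\ref{eq:hermite}), we obtain
\begin{equation}\label{eq:vest}
\big|\pi x_j^{-3/2}v(x_j\zeta)-v_*(\zeta)\big|\leq7\kappa^{-1}\Lambda^3\sqrt\epsilon,\qquad\zeta\in\mathcal R .
\end{equation}

Now consider $u$. Its boundary values equal $1$ on the negative axis, whose harmonic measure at $z$ is $(\arg z)/\pi$. They are at most $\epsilon$ in modulus on $(0,1)$. On $(1,\infty)$ they are at most $U$ in modulus, and by (\ref{eq:dist}) the harmonic measure of this half-line at $z$ is at most $|z|/(\pi\kappa^2)$. As $|z|\leq\Lambda\epsilon$, we get
\begin{equation}\label{eq:uest}
\Big|u(x_j\zeta)-\frac{\arg\zeta}\pi\Big|\leq\Big(1+\frac{U\Lambda}{\pi\kappa^2}\Big)\epsilon,\qquad\zeta\in\mathcal R .
\end{equation}

The bounds (\ref{eq:vest}) and (\ref{eq:uest}) do not depend on $j$, and $\kappa$, $\Lambda$, $U$ do not depend on $\epsilon$. Hence, if $\epsilon$ is small enough, the following holds on the boundary of every rectangle $x_j\mathcal R$:
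\begin{equation}\label{eq:sides}
\begin{array}{ll}
u<\tau\ \text{ on the side }\arg z=\alpha_1, & \quad u>\tau\ \text{ on the side }\arg z=\alpha_2,\\
v>0\ \text{ on the inner arc}, & \quad v<0\ \text{ on the outer arc}.
\end{array}
\end{equation}
By the Poincar\'e--Miranda theorem, $f$ takes the value $(\tau,0)$ in each $x_j\mathcal R$. These rectangles are disjoint because $\epsilon\Lambda^2<1$. This proves the first assertion.

For the second, note that the rectangles with $j\leq k$ form a compact subset of the half-plane and that the inequalities (\ref{eq:sides}) are strict. On these rectangles they remain true when $f$ is replaced by a sufficiently good approximant from Lemma~\ref{lem:approx}(a) and $(\tau,0)$ is replaced by any sufficiently close value. We apply the Poincar\'e--Miranda theorem once more. \hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{thm:dich}:} The convex case is the Rad\'o--Kneser--Choquet theorem. In the other case we combine Lemma~\ref{lem:crossed} with Theorem~\ref{thm:crossed}. \hfill$\Box$
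\medskip

\noindent{\it Proof of Theorem \ref{thm:cover}:} Let $\gamma$ be any $N$-fold covering of $\partial\Omega$. Since $w_0$ is not a center of symmetry, some chord of $\Omega$ through $w_0$ is not bisected by $w_0$. Call its endpoints $A$ and $B$, with $A$ the nearer one. Then $w_0=(1-\tau)A+\tau B$ for some $\tau\in(0,1/2)$.

Choose $a$ with $\gamma(a)=A$, and let $b$ be the {\it second} parameter after $a$ at which $\gamma$ equals $B$. Since $N\geq2$, we have $b<a+2\pi$. The arc $\gamma|_{[a,b]}$ covers all of $\partial\Omega$, so it satisfies (1). The line through $A$ and $B$ meets $\partial\Omega$ only at these two points, so (2) holds too. Theorem~\ref{thm:crossed} now applies, and $\gamma\circ\tilde\psi$ is again an $N$-fold covering. \hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{thm:area}:} We may assume that the disk is centered at the origin. By the area formula, the left-hand side of (\ref{eq:area}) equals $\int_\D|J|\,dA$, where $J$ is the Jacobian of $f$. This integral is lower semicontinuous under locally uniform convergence of harmonic mappings, and total curvature does not depend on the parametrization. By Lemma~\ref{lem:approx}(b), it therefore suffices to consider $f=P[\varphi]$, where $\varphi$ is a trigonometric polynomial with $\varphi'\neq0$ and $|\varphi|\leq R$. Put $V:=V(\varphi)$.

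Write $f=h+\bar g$ with polynomials $h$ and $g$, so that $J=|h'|^2-|g'|^2$. For real $\theta$ define
\[G_\theta:=e^{-i\theta}h'-e^{i\theta}g' .\]
Since $\im(e^{-i\theta}f)=\im(e^{-i\theta}h-e^{i\theta}g)$, we have
\begin{equation}\label{eq:G}
\im(e^{-i\theta}df)=\im(G_\theta\,dz),\qquad \im\big(e^{-i\theta}\varphi'(t)\big)=\re\big(e^{it}G_\theta(e^{it})\big).
\end{equation}
A closed curve with nonvanishing derivative does not lie in a line, so $G_\theta\not\equiv0$. Let $\nu(\theta)$ be the number of zeros of $\im(e^{-i\theta}\varphi')$ in a period. Counting the points at which the tangent has direction $\theta$ modulo $\pi$, we find that $\int_0^\pi\nu(\theta)\,d\theta=V$.

Let $\omega:=h'/g'$, with $\omega\equiv\infty$ if $g'\equiv0$. This rational function is not a unimodular constant, because $G_\theta\not\equiv0$. Define the fold and its two sides by
\[\Sigma:=\{z\in\D:|\omega|=1\},\qquad D_+:=\{z\in\D:|\omega|>1\},\qquad D_-:=\{z\in\D:|\omega|<1\}.\]
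The set $\Sigma$ consists of finitely many analytic arcs and their endpoints, and $\pm J\geq0$ on $D_\pm$. On $\Sigma$ define $\theta(z)$ modulo $\pi$ by $e^{2i\theta}=\omega$. Then $G_{\theta(z)}(z)=0$. By (\ref{eq:G}) and Lemma~\ref{lem:signs}, each direction $\theta$ occurs at most $\nu(\theta)/2-1$ times on $\Sigma$. Integrating over $\theta$ gives
\begin{equation}\label{eq:fold}
\int_\Sigma|d\theta|\leq\frac V2-\pi .
\end{equation}

On $\T$ define $\theta$ modulo $\pi$ by $e^{2i\theta}=\varphi'/\overline{\varphi'}$, so that $\int_\T|d\theta|=V$. The two definitions agree at any point of $\T$ where $|\omega|=1$. Indeed, there $\varphi'=p+\bar q$ with $p=izh'$, $q=izg'$, and $|p|=|q|\neq0$, whence $(p+\bar q)/(\bar p+q)=p/q$. Thus $e^{2i\theta}$ is continuous on $\Sigma\cup\T$. Moreover, $e^{-i\theta}df$ is real along every arc of this set: on $\T$ by definition, and on $\Sigma$ by (\ref{eq:G}).

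Along such an arc write $e^{-i\theta}f=X+iY$. Then
\[e^{-i\theta}df=(dX-Y\,d\theta)+i(dY+X\,d\theta),\]
so that $dY=-X\,d\theta$ and
\[\im(\bar f\,df)=-Y(dX-Y\,d\theta)=(Y^2-X^2)\,d\theta-d(XY).\]
The function $XY=\frac12\im(e^{-2i\theta}f^2)$ is single-valued and continuous on $\Sigma\cup\T$, so $d(XY)$ integrates to zero over each of the cycles $\partial D_\pm$. Since $|Y^2-X^2|\leq R^2$, Green's formula yields
\[\int_{D_\pm}|J|\,dA=\frac12\Big|\int_{\partial D_\pm}\im(\bar f\,df)\Big|\leq\frac{R^2}2\int_{\partial D_\pm}|d\theta| .\]
The boundaries of $D_+$ and $D_-$ together cover $\T$ once and $\Sigma$ twice. By (\ref{eq:fold}),
\[\int_\D|J|\,dA\leq\frac{R^2}2\big(V+(V-2\pi)\big)=(V-\pi)R^2 .\]
\hfill$\Box$
\medskip

\noindent{\it Proof of Corollary \ref{cor:mean}:} An $N$-fold covering of a convex curve has total curvature $2\pi N$. The mean value of $n(f,\cdot)$ is unchanged by real affine maps of the target. By John's theorem we may thus assume that $\Omega$ lies in the unit disk and has area at least $\pi/4$. If $\Omega$ is an ellipse, we may assume that it is the unit disk. In both cases (\ref{eq:area}) gives $\int n(f,w)\,dA\leq(2N-1)\pi$. \hfill$\Box$

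\section{An Example}

For a rectangle the construction can be made self-similar, and the oscillation can be computed in closed form. In the upper half-plane let $f=u-iv$, where $u(z)=(\arg z)/\pi$ and $v$ is the Poisson integral of
\[
v(x)=\begin{cases}
0, & x<0,\\
x^{3/2}\big(1+\frac12\cos\log x\big), & 0<x<1,\\
-11/5, & x>1.
\end{cases}
\]
The function $v(x)$ increases from $0$ to $3/2$ on $(0,1)$. The boundary values of $f$ lie on the boundary of the rectangle $[0,1]\times[-3/2,11/5]$. They move from $0$ down to $-3i/2$, and then jump to $11i/5$, to $1$, and back to $0$. If each jump is filled in counterclockwise, the boundary of the rectangle is covered exactly twice. The constant $11/5$ is chosen so that (\ref{eq:orth}) holds:
\[\int_0^1x^{-1/2}\Big(1+\frac12\cos\log x\Big)dx=2+\frac12\re\frac1{1/2+i}=\frac{11}5 .\]

For non-integer $\beta\in\C$ with $\re\beta>0$, the harmonic function
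\[W_\beta(re^{i\alpha}):=r^\beta\,\frac{\sin\beta(\pi-\alpha)}{\sin\beta\pi}\]
equals $x^\beta$ on the positive axis and $0$ on the negative axis. So $v-W_{3/2}-\frac12\re W_{3/2+i}$ is bounded near the origin and vanishes on $(-1,1)$. By reflection it equals $c\,\im z+O(|z|^2)$ for some real $c$. Letting $z\to0$ along the imaginary axis in the Poisson integral shows that $\pi c=\int_0^\infty v(x)x^{-2}dx=0$.

On the ray $\alpha=\pi/3$ the term $W_{3/2}$ vanishes, and we obtain
\[u(re^{i\pi/3})=\frac13,\qquad v(re^{i\pi/3})=-\frac{\sinh(2\pi/3)}{2\cosh\pi}\;r^{3/2}\sin\log r+O(r^2).\]
Thus $f$ takes the value $1/3$ infinitely often on this ray. The function $u-1/3$ changes sign across the ray. Hence, by Lemma~\ref{lem:approx}(a) and the Poincar\'e--Miranda theorem, any prescribed finite number of these solutions survives when the jumps are replaced by sufficiently fast continuous passages.

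\section{Appendix}

We state here the classical results used above.

The {\it Rad\'o--Kneser--Choquet theorem} is needed in the following form \cite[Ch.~3]{Dur04}. If a continuous function on $\T$ runs once and monotonically around the boundary of a bounded convex domain, then its Poisson integral is univalent in $\D$. The boundary function may be constant on arcs.

The {\it total curvature} $V(\gamma)$ is the supremum, over all inscribed closed polygons, of the sum of the exterior angles \cite{Mil50}. It does not depend on the parametrization, and it equals $\int|d\arg\gamma'|$ for a $C^2$ curve with $\gamma'\neq0$. One has $V(\gamma)\geq2\pi$, with equality exactly for convex curves.

The {\it Poincar\'e--Miranda theorem} concerns a continuous map $(u,v)$ of a closed rectangle into $\R^2$. Suppose that $u<u_0$ on one side and $u>u_0$ on the opposite side, and that $v>v_0$ on a third side and $v<v_0$ on the fourth. Then the map takes the value $(u_0,v_0)$ inside the rectangle. We apply it in polar coordinates.

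The {\it area formula} says that $\int_\C n(f,w)\,dA(w)=\int_\D|J|\,dA$ for a $C^1$ map $f$ with Jacobian $J$. Its one-dimensional version, used in (\ref{eq:fold}), says that the total variation of a smooth function on a curve is the integral of the number of times it takes each value.

Finally, by {\it John's theorem} \cite{Joh48}, every bounded convex plane domain has an affine image that lies in the unit disk and contains the concentric disk of radius $1/2$.

\end{document}
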